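# A complete characterization of generic identifiability of the Q-matrix and parameters in the DINA model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu and Xu proved that the Q-matrix and parameters of the DINA model are identifiable at every parameter value exactly when three conditions hold: completeness, distinctness and repetition. They characterized generic identifiability only for two attributes. We give a necessary and sufficient condition for every number $K$ of attributes. Distinctness is not necessary: it is replaced by a strict Hall-type inequality, and the criterion can be checked in polynomial time. The non-strict inequality characterizes generic local identifiability. The shortest generically identifiable test has exactly $K+2$ items, whereas distinctness forces more than $K+\log_2K$. We also prove a pointwise extension of the Gu–Xu theorem with an exact exceptional set.

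## 1. The model and previous results

There are $J$ items and $K$ binary attributes. We identify row $j$ of $Q$ with the set $q_j\subseteq[K]$ of attributes that item $j$ requires. As in [1], the true $Q$ has no zero rows.

We encode an attribute profile $\alpha$ by its set of **missing** attributes $D=\{k:\alpha_k=0\}$, which has probability $p_D>0$. The ideal response to item $j$ is $\xi_j=\mathbf 1[D\cap q_j=\emptyset]$. Given $D$, the responses $R_j$ are independent, with
$$P(R_j=1\mid D)=g_j+(c_j-g_j)\xi_j,\qquad 0<g_j<c_j=1-s_j<1 .$$
The parameter $\theta=(g,c,p)$ ranges over a convex open set $\Theta$ of dimension $d=2J+2^K-1$. Write $\Phi_Q(\theta)$ for the law of $R$.

A **competitor** of $(Q,\theta)$ is a pair $(\bar Q,\bar\theta)$ with the same law. Here $\bar Q$ is any binary $J\times K$ matrix. Zero rows and columns are allowed in $\bar Q$, so models with fewer attributes are included. The parameter $\theta$ is

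- **identifiable given $Q$** if every competitor with $\bar Q=Q$ has $\bar\theta=\theta$;
- **jointly identifiable** if every competitor arises by permuting the attributes.

"Generic" means for Lebesgue-almost every (a.e.) $\theta$.

The matrix $Q$ is **complete** if it contains $I_K$. We then number the items so that $q_k=\{k\}$ for $k\in[K]$. We call these items **anchors** and identify them with the attributes. Put $N=[J]\setminus[K]$ and
$$N_k=\{j\in N:k\in q_j\}\ \ (k\in[K]),\qquad N_j=\{j\}\ \ (j\in N),\qquad N(S)=\bigcup_{i\in S}N_i .$$
We call $N_k$ the **column** of anchor $k$. Two distinct anchors are **twins** if their columns are equal. An anchor is **private** if $|N_k|=1$.

**Previous results.** The main theorem of Gu and Xu [1, Theorem 1], extending [2], says that every $\theta$ is jointly identifiable if and only if

- **(A)** $Q$ is complete;
- **(B)** there are no twins;
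- **(C)** $|N_k|\ge2$ for all $k\in[K]$.

For generic identifiability, [1, Theorem 2] gives necessary conditions and three sufficient conditions, one of which yields only local identifiability. Proposition 2 of [1] settles $K=2$, where (B) is necessary.

For known $Q$, Gu and Xu [3] and Gu [4] give sufficient conditions that allow attributes measured by only two items. Gu [4] also describes the exceptional parameters by conditional independence. Gu [5] settles the case where every item requires a single attribute. Lin and Xu [6] characterize identifiability of $Q$ in noiseless Boolean models. For DINA they give sufficient conditions for identifying $Q$ and the item parameters without completeness; for incomplete $Q$, however, $p$ cannot be identified.

To my knowledge, no characterization of generic identifiability was known for $K\ge3$, even for known $Q$, and all earlier sufficient conditions for identifying the full DINA parameter imply (B).

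## 2. New results

Let $Q$ be complete. Encode a response pattern by the pair $(E,T)$, where $E\subseteq[K]$ and $T\subseteq N$ are the failed items. The ideal patterns are the pairs $(D,N(D))$. Call $(E,T)$ **forbidden** if $N(E)\subsetneq T$. For an item $i$ and a set $Z$ of items, define
$$\partial i=\{(E,\,N(E)\cup N_i):E\subseteq[K],\ N_i\not\subseteq N(E)\},\qquad \partial Z=\bigcup_{i\in Z}\partial i .$$
Thus $\partial Z$ consists of the non-ideal patterns obtained from an ideal pattern by one lucky guess on an anchor in $Z$, or by one slip on a non-anchor in $Z$.

**Theorem 1 (generic identifiability).** For all $J$ and $K$, the following are equivalent.

1. Almost every $\theta$ is jointly identifiable.
2. Almost every $\theta$ is identifiable given $Q$.
3. $Q$ satisfies (A) and
   - **(B′)** $|\partial Z|>|Z|$ for every $Z\subseteq[J]$ containing a pair of twins;
   - **(C′)** for every $k\in[K]$, the column $N_k$ is nonempty, and $N_k=\{j\}$ implies $q_j\ne[K]$.

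The necessity of (A) and (C′) is in [1]. Condition (B′), its necessity, and the sufficiency of the three conditions are new. When there are no twins, (B′) is vacuous and the criterion is just (A) and (C′).

**Theorem 2 (generic local identifiability).** If $Q$ satisfies (A) and
$$|\partial Z|\ge|Z|\quad\text{for all }Z\subseteq[J],\tag{H}$$
then the fibre of $\Phi_Q$ through a.e. $\theta$ is finite. Otherwise a.e. $\theta$ lies on a curve of parameters with the same law.

Call a private attribute $k$, with $N_k=\{j\}$, **loose at $p$** if $p_{E\cup\{k\}}/p_E$ is the same for all $E\subseteq[K]\setminus q_j$. Equivalently, $\alpha_k$ is independent of the attributes outside $q_j$, given mastery of $q_j\setminus\{k\}$. This type of exceptional condition comes from [1, 4].

**Theorem 3 (pointwise identifiability).** Let $Q$ be complete, with distinct nonempty columns $N_k$.

(a) $\theta$ is identifiable given $Q$ if and only if no attribute is loose at $p$.

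(b) Let $P$ be the union of the columns of the private anchors. Suppose that $|N_h\setminus P|\ge2$ for every non-private anchor $h$. Then $\theta$ is jointly identifiable if and only if no attribute is loose at $p$.

The case $P=\emptyset$ of (b) is the sufficiency half of [1, Theorem 1]. Part (b) also covers all three sufficient conditions of [1, Theorem 2], and makes the local conclusion there global.

**Corollary 4.** For every $K\ge1$, the least number of items in a generically jointly identifiable design is $K+2$. The criteria of Theorems 1 and 2 can be decided in time polynomial in $J$ and $K$.

**Examples.** The table lists the rows other than $I_K$. The first listed item is called $a$.

| $K$ | Other rows | Conclusion |
|---|---|---|
| 4 | $\{1,2\},\{3,4\}$ | Generically jointly identifiable, although (B) and (C) both fail. |
| 5 | $\{1,2,3\},\{4,5\}$ | (H) holds, but $\partial\{1,2,3,a\}$ has only 4 elements. Generic fibres are finite, yet generic identifiability fails. |
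| 3 | $\{1,2\},\{3\}$ | $\partial\{1,2,a\}$ has 2 elements. Generic fibres are infinite. |
| 4 | $\{1,3,4\},\{2,3,4\},\{2,3,4\}$ | The twin pair $\{3,4\}$ satisfies the inequality in (B′), but $\{1,3,4,a\}$ does not. Checking twin classes alone is not enough. |

All results transfer to the DINO model by complementing responses and attributes. We make no claim about general restricted latent class models.

## 3. Reduction to polynomial equations

We abbreviate $E\cup\{k\}$ to $E\cup k$, and write $t^F=\prod_{k\in F}t_k$ and $\bar q(S)=\bigcup_{l\in S}\bar q_l$.

### 3.1 A moment identity

This subsection is a form of the shifted $T$-matrix method of [7, 1]. Given $(\bar Q,\bar\theta)$, put
$$X_i=\frac{R_i-g_i}{c_i-g_i},\qquad u_i=\frac{\bar g_i-g_i}{c_i-g_i},\qquad v_i=\frac{\bar c_i-g_i}{c_i-g_i}.$$
Let $\eta_i$ equal $v_i$ when $\bar\xi_i=1$, and $u_i$ otherwise. For a multi-affine polynomial $\Psi$, the expectation of $\Psi(X)$ is $\mathbb E\Psi(\xi)$ in the true model and $\bar{\mathbb E}\Psi(\eta)$ in the other. So the two laws agree if and only if
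$$\mathbb E\Psi(\xi)=\bar{\mathbb E}\Psi(\eta)\quad\text{for all multi-affine }\Psi. \tag{1}$$

If $i\notin S$ and $\bar q_i\subseteq\bar q(S)$, then $(\eta_i-v_i)\prod_{l\in S}(\eta_l-u_l)$ vanishes identically. Hence (1) gives
$$\mathbb E\Big[\varphi\cdot(\xi_i-v_i)\prod_{l\in S}(\xi_l-u_l)\Big]=0 \tag{2}$$
for every function $\varphi$ of the ideal responses outside $S\cup i$.

Suppose $Q$ is complete with nonempty columns. For $j\in N_k$ we have $\operatorname{Cov}(X_j,X_k)=P(\xi_j=1)P(\alpha_k=0)>0$. No response is therefore independent of all the others, so a competitor has no zero rows. It follows that $u_i<\mathbb E\xi_i<v_i$, and in particular
$$u_i<1,\qquad v_i>0\qquad\text{for all } i. \tag{3}$$

**Lemma 5.** Let $Q$ be complete with nonempty columns, and suppose no attribute is loose. Then every competitor with $\bar Q=Q$ satisfies
$$v_k=1\ \ (k\in[K]),\qquad u_j=0\ \ (j\in N). \tag{4}$$

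*Proof.* Let $j\in N_k$, and use (2) with $i=k$ and $S=\{j\}$.

If $N_k$ has another element $j'$, take $\varphi=\xi_{j'}\prod_{l\ne k}\alpha_l=\mathbf 1[D=\emptyset]$. This gives $(1-v_k)(1-u_j)=0$.

If $N_k=\{j\}$, take $\varphi=\mathbf 1[D\setminus k=E]$ for $E\subseteq[K]\setminus q_j$. This gives
$$(1-v_k)(1-u_j)p_E+v_ku_j\,p_{E\cup k}=0 .$$
As $k$ is not loose, both coefficients vanish.

In either case $v_k=1$ by (3). Now $\varphi=1$ gives $u_jP(\alpha_k=0)=0$. Every $j\in N$ lies in some column, so (4) follows. ∎

### 3.2 The equations

Let $Q$ be complete. Consider item parameters satisfying (3) and (4), and introduce coordinates $x=(t,w)\in(-\infty,1)^J$ by
$$t_k=-\frac{u_k}{1-u_k}\ \ (k\in[K]),\qquad w_j=1-\frac1{v_j}\ \ (j\in N).$$
The true item parameters correspond to $x=0$. Related one-item transformations are used in knowledge space theory [8].

We have $0=(1-t_k)u_k+t_kv_k$ and $1=w_ju_j+(1-w_j)v_j$. Let $\eta(E,T)$ have coordinates $u_i$ on $E\cup T$ and $v_i$ elsewhere. Expanding $\Psi(\xi)$ one coordinate at a time gives
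$$\mathbb E\Psi(\xi)=\sum_{E,T}(1-t)^E(1-w)^{N\setminus T}f_{E,T}(x;p)\,\Psi(\eta(E,T)), \tag{5}$$
where
$$f_{E,T}(x;p)=\sum_{D\supseteq E,\ N(D)\subseteq T}p_D\,t^{D\setminus E}\,w^{T\setminus N(D)} .$$
This sum is empty unless $N(E)\subseteq T$.

Evaluations at the $2^J$ points $\eta(E,T)$ are linearly independent on multi-affine polynomials. So (1) holds with $\bar Q=Q$ exactly when
$$f_{E,T}(x;p)=0\quad\text{for all forbidden }(E,T), \tag{6}$$
$$\bar p_E=(1-t)^E(1-w)^{N\setminus N(E)}f_{E,N(E)}(x;p)\quad\text{for all }E. \tag{7}$$
Under (6), the numbers (7) sum to one, as $\Psi=1$ shows.

Call $x\in(-\infty,1)^J$ **admissible** if (6) holds and $f_{E,N(E)}(x;p)>0$ for all $E$. Under the hypotheses of Lemma 5, each competitor with $\bar Q=Q$ is determined by an admissible $x$, and $x=0$ gives $\bar\theta=\theta$. Conversely, every sufficiently small nonzero solution of (6) gives a competitor $\bar\theta\ne\theta$ in $\Theta$. The equations are homogeneous in $p$, so we may let $p$ range over the whole positive orthant.

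An admissible $x$ satisfies (1), and hence (2). Let $j\in T\subseteq N$, and let $E\subseteq[K]\setminus q_j$ satisfy $N(E)\subseteq T$. Apply (2) with $i=j$, with $S=q_j$ viewed as a set of anchors, and with $\varphi=\mathbf 1[D\setminus q_j=E]\prod_{l\in N\setminus T}\xi_l$. Dividing by $-v_j\prod_{k\in q_j}(1-u_k)$ gives
$$w_jp_E+\sum_{\emptyset\ne F\subseteq q_j,\ N(F)\subseteq T}p_{E\cup F}\,t^F=0. \tag{8}$$

### 3.3 Degenerate matrices

The polynomials in (6) vanish at $x=0$. Let $L(p)$ be their Jacobian there. Column $i$ of $L(p)$ is supported exactly on $\partial i$. Its entry in row $(E,T)\in\partial i$ is $p_{E\cup i}$ if $i$ is an anchor, and $p_E$ otherwise.

Call a binary matrix $Q$ **degenerate** if the differential of $\Phi_Q$ has a nonzero kernel at every point.

**Lemma 6.** If $Q$ is degenerate, then $\dim\Phi_Q(\Theta)<d$, and a.e. $\theta$ lies on a curve of parameters with the same law. If $Q$ is not degenerate, then it has no zero row, it is complete, $L(p)$ has full column rank for some $p$, and (H) holds. Moreover, (H) implies (C′).

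*Proof.* The polynomial map $\Phi_Q$ attains its maximal rank on an open set of full measure, and this rank is the dimension of its image. The constant rank theorem gives the first assertion.

If row $j$ is zero, then $\Phi_Q$ does not depend on $g_j$. If no row equals $\{k\}$, then moving mass between $D=[K]$ and $D=[K]\setminus k$ does not change the law. In both cases $Q$ is degenerate.

Let $Q$ be complete, and suppose $L(p)x_0=0$ with $x_0\neq0$. Define $\bar\theta(\varepsilon)$ from $x=\varepsilon x_0$ and (7), normalizing $\bar p$. The forbidden terms in (5) are $O(\varepsilon^2)$. Hence $\Phi_Q(\bar\theta(\varepsilon))-\Phi_Q(\theta)=O(\varepsilon^2)$, while $\bar\theta'(0)\ne0$. So if $Q$ is not degenerate, some $L(p)$ has full column rank. The supports of its columns then give (H).

Finally, $N_k=\emptyset$ gives $\partial k=\emptyset$. If $N_k=\{j\}$ and $q_j=[K]$, then $\partial\{k,j\}=\{(\emptyset,\{j\})\}$. Both violate (H). ∎

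### 3.4 Two counting tools

We use standard facts about semialgebraic sets [9]. Semialgebraic maps do not increase dimension, and injective ones preserve it. Dimensions of base and fibre add when the fibre dimension is constant. Sets of less than full dimension are null.

**Lemma 7.** Let $W$ be semialgebraic of dimension at most $n$. Let $A(x)$ be a polynomial matrix with $2^K$ columns and rank at least $r$ throughout $W$.

- If $r>n$, the vectors $p$ for which $A(x)p=0$ has a solution $x\in W$ form a semialgebraic cone of dimension less than $2^K$.
- If $r\ge n$, then for a.e. $p$ there are only finitely many solutions in $W$.

*Proof.* The set $\{(x,p):x\in W,\ A(x)p=0\}$ has dimension at most $n+2^K-r$. Project it to $p$. ∎

**Lemma 8.** Fix $x$ and a set $\mathcal E$ of forbidden patterns. Suppose each $(E,T)\in\mathcal E$ has a *pivot* anchor $k$ such that $t_k\ne0$, $N(E\cup k)=T$, and $k\notin E'$ for all $(E',T)\in\mathcal E$. Then the linear forms $p\mapsto f_{E,T}(x;p)$, for $(E,T)\in\mathcal E$, are linearly independent.

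*Proof.* The coefficient of $p_{E\cup k}$ in $f_{E,T}$ is $t_k\neq0$. Suppose $p_{E\cup k}$ occurs in $f_{E',T'}$ with $(E',T')\in\mathcal E$. Then $T\subseteq T'$ and $E'\subseteq E\cup k$. If $T'=T$, this forces $E'\subseteq E$. Ordering $\mathcal E$ by increasing $|T|$, and then by decreasing $|E|$, therefore gives a triangular submatrix with nonzero diagonal. ∎

## 4. The possible supports of a solution

In this section $Q$ is complete with nonempty columns. The **support** of $x$ is $Z=\{i:x_i\ne0\}$. The first lemma uses the positivity of $\bar p$.

**Lemma 9.** If a nonzero admissible $x$ has no pair of twins in its support $Z$, then some attribute is loose. Conversely, if some attribute is loose, then (6) has arbitrarily small nonzero solutions.

*Proof.* For $j\in N$, the set $Z$ contains at most one anchor with column $\{j\}$. Call it $k_j$ when it exists. The equation $f_{\emptyset,\{j\}}=0$ reads $p_\emptyset w_j+p_{\{k_j\}}t_{k_j}=0$ if $k_j$ exists, and $p_\emptyset w_j=0$ otherwise. So $j\in Z$ if and only if $k_j$ exists.

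Suppose $Z$ contains a non-private anchor. Choose one, $h$, whose column $M=N_h$ is minimal under inclusion. The anchors of $Z$ with column inside $M$ are then $h$ and the elements of $Y=\{k_j:j\in M\cap Z\}$.

If some $j\in M$ were outside $Z$, equation (8) with $E=\emptyset$ and $T=M$ would read $p_{\{h\}}t_h=0$. Hence $M\subseteq Z$, and $|Y|=|M|\ge2$.

Choose distinct $a=k_j$ and $b$ in $Y$. Put $E=Y\setminus\{a,b\}$ and $G=E\cup h$. Equation (8) for $j$ and $E$, first with $T=N(E)\cup j$ and then with $T=M$, gives
$$w_jp_E+t_ap_{E\cup a}=0,\qquad w_jp_E+t_ap_{E\cup a}+t_h(p_G+t_ap_{G\cup a})=0.$$
Thus $p_G+t_ap_{G\cup a}=0$. By symmetry $p_G+t_bp_{G\cup b}=0$, so $t_b<0$. But
$$f_{G,M}=p_G+t_ap_{G\cup a}+t_b\,(p_{G\cup b}+t_ap_{G\cup a\cup b})=t_b\,f_{G\cup b,M}.$$
Since $N(G)=N(G\cup b)=M$, admissibility makes both $f_{G,M}$ and $f_{G\cup b,M}$ positive. This is a contradiction.

So all anchors in $Z$ are private, and $Z$ contains some pair $j,k_j$, with $q_j\cap Z=\{k_j\}$. Equation (8) with $T=N$ gives $w_jp_E+t_{k_j}p_{E\cup k_j}=0$ for all $E\subseteq[K]\setminus q_j$. Hence $k_j$ is loose.

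Conversely, let $k$ be loose, with $N_k=\{j\}$ and common ratio $\rho$. For $x$ supported on $\{k,j\}$, the system (6) consists of the equations $w_jp_E+t_kp_{E\cup k}=0$ for $E\subseteq[K]\setminus q_j$. Take $t_k=\varepsilon$ and $w_j=-\rho\varepsilon$. ∎

**Proof of Theorem 3(a).** There are no twins, so this follows from Lemmas 5 and 9 and §3.2. ∎

Call a nonempty set $Z\subseteq[J]$ **closed** if, for every nonempty $Z'\subseteq Z$, the union $N(Z')$ is the column of some anchor in $Z$.

**Lemma 10.** Let $Z$ be closed. For $x$ supported within $Z$, the equations (6) indexed outside $\partial Z$ hold identically. For $x$ with support exactly $Z$, those indexed by $\partial Z$ are linearly independent in $p$.

*Proof.* Let $(E,T)$ be forbidden, and suppose a monomial of $f_{E,T}$ has variable set $Z'\subseteq Z$. Then $Z'\neq\emptyset$, and $T=N(E)\cup N(Z')=N(E)\cup N_k$ for some anchor $k\in Z$. So $(E,T)\in\partial Z$.

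For each $T$ occurring in $\partial Z$, choose an anchor $k(T)\in Z$ whose column is the union of all $N_i\subseteq T$ with $i\in Z$. Every $(E,T)\in\partial Z$ satisfies $N(E\cup k(T))=T\neq N(E)$, and so $k(T)\notin E$. Apply Lemma 8 with pivots $k(T)$. ∎

The next lemma is the combinatorial core of the paper. Part (a) is used for sufficiency and part (b) for necessity.

**Lemma 11.** Let $Z$ be nonempty and not closed.

(a) For a.e. $p$, no admissible $x$ has support $Z$.

(b) There is a nonempty $V\subseteq Z$ with $|\partial Z|-|\partial(Z\setminus V)|\ge|V|$, such that either this inequality is strict or no anchor in $V$ has a twin in $Z$.

*Proof.* First suppose that for some $j\in Z\cap N$, no anchor in $Z$ has column $\{j\}$. Then $f_{\emptyset,\{j\}}=p_\emptyset w_j\ne0$, which gives (a). The pattern $(\emptyset,\{j\})$ lies in $\partial Z\setminus\partial(Z\setminus j)$, so $V=\{j\}$ gives (b).

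Now assume that every $N_i$ with $i\in Z$ is the column of an anchor in $Z$. Choose $T$ minimal among the unions $N(Z')$, $\emptyset\neq Z'\subseteq Z$, that are not such columns. Let $Z_0$ be the set of anchors in $Z$ with column inside $T$. Let $M_1,\dots,M_m$ be the distinct maximal columns of anchors in $Z_0$. Their union is $T$, so $m\ge2$. Minimality of $T$ and maximality of $M_a$ give
$$M_a\cup N_k=T\quad\text{whenever }k\in Z_0\text{ and }N_k\not\subseteq M_a. \tag{9}$$

*Case $m=2$.* Put $Y_a=\{k\in Z_0:N_k\subseteq M_a\}$, and assume $y=|Y_1|\ge|Y_2|$. Choose $j\in T\setminus M_1$. By (9),
$$U:=Z_0\cap q_j=Z_0\setminus Y_1\subseteq Y_2 ,$$
and $U\ne\emptyset$. Set $V=U\cup(\{j\}\cap Z)$, so that $|V|\le y+1$.

For an admissible $x$ with support $Z$, equation (8) gives
$$w_jp_E+\sum_{\emptyset\ne F\subseteq U}p_{E\cup F}\,t^F=0\qquad(E\subseteq Y_1).$$
These are $2^y$ nonzero linear forms in disjoint sets of coordinates of $p$. They involve only the variables indexed by $V$. If $y\ge2$, then $2^y>|V|$, and Lemma 7 gives (a). If $y=1$, write $U=\{k\}$ and $Y_1=\{l\}$. Since $t_k\neq0$, the two equations force $p_\emptyset p_{\{k,l\}}=p_{\{k\}}p_{\{l\}}$, which again gives (a).

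For (b), consider the $2^y$ patterns $(E,N(E)\cup M_2)$ with $E\subseteq Y_1$. They lie in $\partial Z$. If one of them lies in $\partial i$ with $i\in Z$, then $j\in N_i\subseteq T$, so $i\in V$. Hence $|\partial Z|-|\partial(Z\setminus V)|\ge2^y\ge|V|$. The last inequality is strict if $y\ge2$. If $y=1$, the only anchor in $V$ has no twin in $Z$, since a twin would also lie in $U$.

*Case $m\ge3$.* By (9), the sets $T\setminus M_a$ are nonempty and pairwise disjoint. So each $M_a$ has at least two elements. Let $n$ be the number of distinct columns of anchors in $Z_0$. Each $j\in Z\cap T$ contributes a singleton column, so $|Z\cap T|\le n-3$. Therefore
$$V:=\{i\in Z:N_i\subseteq T\}\quad\text{satisfies}\quad|V|\le|Z_0|+n-3.$$

Choose $k_1,k_2\in Z_0$ with columns $M_1,M_2$. For each $l\in Z_0\setminus\{k_1,k_2\}$, choose $k(l)\in\{k_1,k_2\}$ with $N_{k(l)}\ne N_l$. By maximality, $N_{k(l)}\not\subseteq N_l$. Let $\mathcal E\subseteq\partial Z$ consist of

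- the $n$ patterns $(\emptyset,N_k)$, $k\in Z_0$, each with an anchor of $Z_0$ having that column as pivot;
- the $|Z_0|-2$ patterns $(\{l\},N_l\cup N_{k(l)})$, with pivot $k(l)$.

The hypothesis of Lemma 8 holds. For the first kind, a forbidden pattern $(E',N_k)$ cannot have $k\in E'$. For the second kind, $k_1$ and $k_2$ occur in no first component.

Thus $\mathcal E$ gives $|Z_0|+n-2>|V|$ independent equations. All second components lie inside $T$. So these equations involve only the variables indexed by $V$, and $\mathcal E$ is disjoint from $\partial(Z\setminus V)$. Lemma 7 gives (a), and (b) holds with strict inequality. ∎

## 5. Known Q

### 5.1 Theorem 2, and 3 ⇒ 2 in Theorem 1

Assume (A) and (C′). If $N_k=\{j\}$, there is an attribute $l\notin q_j$, and looseness of $k$ forces $p_\emptyset p_{\{k,l\}}=p_{\{k\}}p_{\{l\}}$. So for a.e. $p$ no attribute is loose.

There are finitely many possible supports. By Lemmas 5, 9 and 11(a), for a.e. $p$, every competitor with $\bar Q=Q$ and $\bar\theta\ne\theta$ comes from an admissible $x$ whose support $Z$ is closed and contains twins. By Lemma 10, such an $x$ satisfies $|\partial Z|$ equations that are linearly independent in $p$, and it has $|Z|$ nonzero coordinates.

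Under (B′), Lemma 7 shows that for a.e. $p$ there is no such $x$. This proves 3 ⇒ 2.

Under (H), which implies (C′), Lemma 7 shows that for a.e. $p$ there are only finitely many. Together with Lemma 6, this proves Theorem 2. ∎

### 5.2 The implication 2 ⇒ 3

Assume statement 2. By Lemma 6, conditions (A), (H) and (C′) hold, and $L(p)$ has full column rank for some $p$. Suppose (B′) fails. We construct an open set of non-identifiable parameters.

**Step 1: a minimal violating set.** Let $Z$ be minimal among the sets that contain twins and satisfy $|\partial Z|\le|Z|$. By (H), $|\partial Z|=|Z|$.

The set $Z$ is closed. Otherwise take $V$ from Lemma 11(b). If the inequality there is strict, then $Z\setminus V$ violates (H). If it is not strict, then $Z\setminus V$ still contains twins and contradicts minimality.

Put $M=N(Z)$, and let $B\neq\emptyset$ be the set of anchors in $Z$ with column $M$. We claim that $|B|\ge2$.

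Suppose $|B|=1$. Let $Z$ have $z$ anchors, with $n$ distinct columns. A pair of twins $l_1,l_2\in Z$ has its column strictly inside $M$, so $|M|\ge2$. Closedness then gives $|Z\cap N|\le n-1$, so $|Z|\le z+n-1$. But $\partial Z$ contains

- the $n$ patterns $(\emptyset,N_l)$ for anchors $l\in Z$;
- the $z-1$ patterns $(\{l\},M)$ for anchors $l\in Z\setminus B$;
- the pattern $(\{l_1,l_2\},M)$.

So $|\partial Z|\ge z+n>|Z|$, a contradiction.

Since $N_i\subseteq M$ for all $i\in Z$, we also have
$$E\cap B=\emptyset\quad\text{for every }(E,T)\in\partial Z. \tag{10}$$

**Step 2: a point where the Jacobian has corank one.** Let $L_Z(p)$ be the square submatrix of $L(p)$ with rows $\partial Z$ and columns $Z$. These columns vanish outside $\partial Z$, so $\det L_Z$ is a nonzero polynomial. Let $o=(\emptyset,M)\in\partial Z$.

There is $k'\in B$ such that the minor $\Delta(p)$, obtained by deleting row $o$ and column $k'$, is a nonzero polynomial. If $|M|\ge2$, this follows by expanding along row $o$, which is supported on $B$. If $M=\{j\}$, then $Z\subseteq B\cup j$. By (10) the entries of $L_Z$ are then distinct indeterminates, so any $k'\in B$ works.

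Choose $k\in B\setminus k'$. By (10), the entries $p_{E\cup k'}$ of column $k'$ occur in no other column. We can therefore choose a positive vector $p^0$ with $\Delta(p^0)\ne0$ for which columns $k$ and $k'$ of $L_Z(p^0)$ are equal.

Also by (10), among the equations indexed by $\partial Z$, the coordinates $p_{\{k\}}$ and $p_{\{k,k'\}}$ occur only in $f_o$. Their coefficients there are $t_k$ and $t_kt_{k'}$. The coordinate $p_{\{k,k'\}}$ does not occur in $L_Z$.

**Step 3: a second solution.** Restrict $x$ to be supported within $Z$. Since $\Delta(p^0)\ne0$, the implicit function theorem solves the equations indexed by $\partial Z\setminus\{o\}$ near $(0,p^0)$. It gives an analytic function $x(\tau,p)$ with
$$t_{k'}=\tau,\qquad x(0,p)=0,\qquad \frac{\partial x}{\partial\tau}(0,p^0)=e_{k'}-e_k .$$
This function does not depend on $p_{\{k\}}$ or $p_{\{k,k'\}}$.

The function $\Gamma(\tau,p)=f_o(x(\tau,p);p)/\tau$ extends analytically to $\tau=0$. At $(0,p^0)$ it satisfies
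$$\Gamma=0,\qquad \frac{\partial\Gamma}{\partial p_{\{k\}}}=-1,\qquad \frac{\partial\Gamma}{\partial\tau}=\gamma-p^0_{\{k,k'\}},$$
where $\gamma$ does not depend on $p^0_{\{k,k'\}}$. Change that coordinate if necessary, so that the last derivative is nonzero.

The implicit function theorem now gives an analytic $\tau(p)$ with $\Gamma(\tau(p),p)=0$, $\tau(p^0)=0$ and $\partial\tau/\partial p_{\{k\}}(p^0)\ne0$. Hence every neighbourhood of $p^0$ contains a nonempty open set on which $x(\tau(p),p)\ne0$.

By Lemma 10, this vector solves all of (6), and it tends to $0$ as $p\to p^0$. For $(g,c)$ in a small fixed box and such $p$ close to $p^0$, it gives a competitor $\bar\theta\ne\theta$ in $\Theta$, after $p$ is normalized. So a nonempty open subset of $\Theta$ is not identifiable given $Q$. This contradicts statement 2. ∎

## 6. Unknown Q

### 6.1 Proof of Theorem 3(b)

Necessity follows from part (a). Assume no attribute is loose, and take any competitor. By part (a), it suffices to show that $\bar Q=Q$ after permuting columns. Let $H$ be the set of non-private anchors.

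**Step 1: labelling the columns of $\bar Q$.** This step follows [1, Lemma 2]. For an anchor $h$, put $S_h=\{l\in[K]:N_l\not\subseteq N_h\}$. Suppose $\bar q_h\subseteq\bar q(S_h)$, and use (2) with $i=h$ and $S=S_h$.

The choice $\varphi=\prod_{j\in N}\xi_j=\mathbf 1[D=\emptyset]$ gives $v_h=1$. The choice $\varphi=\prod_{j\in N\setminus N_h}\xi_j$ forces $\alpha_l=1$ on $S_h$, and so gives $P(\alpha_h=0,\varphi=1)=0$. This contradicts $p_{\{h\}}>0$.

Hence there is $m_h\in\bar q_h\setminus\bar q(S_h)$. For an anchor $l$, the relation $m_h\in\bar q_l$ implies $N_l\subseteq N_h$. The columns are distinct, so the $m_h$ are distinct. Relabel so that $m_h=h$. Private columns are minimal, so
$$l\in\bar q_l\subseteq H\cup l\qquad(l\in[K]). \tag{11}$$

We use the following observation three times.

(†) *Let $h$ be an anchor and $S$ a set of items not requiring $h$. Let $\psi$ be a product of ideal responses of items outside $S$ that do not require $h$. If $\psi\prod_{l\in S}(\xi_l-u_l)$ vanishes whenever $D\not\subseteq\{h\}$, then $\bar q_h\not\subseteq\bar q(S)$.*

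Indeed, otherwise apply (2) with $i=h$ and $\varphi=\psi(1-\xi_j)$, where $j\in N_h$. Only $D=\{h\}$ contributes. This gives $v_hp_{\{h\}}\prod_{l\in S}(1-u_l)=0$, contrary to (3).

**Step 2: $\bar q_i\subseteq H$ for $i\in N\setminus P$.** Let $k$ be private. Apply (†) to $k$ with $S=H\cup i$, taking $\psi$ to be the product over the other private anchors and over $N\setminus(P\cup i)$. The hypothesis $|N_h\setminus P|\ge2$ for $h\in H$ ensures that $\psi=0$ unless $D\subseteq\{k\}$. With (11), we obtain $k\notin\bar q_i$.

**Step 3: $v_i=1$ on $N\setminus P$, and $u_h=0$ on $H$.** Let $\pi$ be the product of $\alpha_k$ over the private anchors. For $i\in N\setminus P$, identity (2) applies with $S=H$. The choice $\varphi=\pi\prod_{j\in N\setminus i}\xi_j=\mathbf 1[D=\emptyset]$ gives $v_i=1$.

Suppose $u_h\ne0$ for some $h\in H$, and choose such an $h$ with $N_h$ minimal. Take $i\in N_h\setminus P$ and $\varphi=\pi\prod_{j\in N\setminus N_h}\xi_j$. A contributing $D$ has $D\subseteq H$ and $N(D)\subseteq N_h$. Any $l\in D\setminus h$ has $u_l=0$, which kills the term. The term $D=\emptyset$ vanishes because $v_i=1$. The remaining term $D=\{h\}$ is nonzero, a contradiction.

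**Step 4: the private anchors.** Let $j\in N$ and $h\in[K]\setminus q_j$. Apply (†) with $S=(H\setminus h)\cup j$, taking $\psi$ to be the product over the private anchors other than $h$. With (11) this gives $h\notin\bar q_j$. Hence $\bar q_j\subseteq q_j$.

If $N_k=\{j\}$, then $q_j\setminus k\subseteq H$. Identity (2) with $i=j$, $S=q_j$ and $\varphi=\mathbf 1[D\setminus q_j=E]$ gives
$$(1-v_j)(1-u_k)p_E+v_ju_k\,p_{E\cup k}=0\qquad(E\subseteq[K]\setminus q_j).$$
As $k$ is not loose, $v_j=1$ and $u_k=0$.

**Step 5: conclusion.** Now $u=0$ on $[K]$ and $v=1$ on $N$. For each anchor $h$, observation (†) with $S=[K]\setminus h$ and $\psi=1$ shows that $h\notin\bar q_l$ for every anchor $l\ne h$. So $\bar q_l=\{l\}$ for every anchor $l$.

For $j\in N$, identity (2) with $S=\bar q_j$ and $\varphi=1$ gives $\mathbb E[(1-\xi_j)\prod_{l\in\bar q_j}\alpha_l]=0$. Since $p>0$, this forces $q_j\subseteq\bar q_j$. Hence $\bar Q=Q$. ∎

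### 6.2 Completion of the proof of Theorem 1

The implication 1 ⇒ 2 is immediate. It remains to deduce statement 1 from the equivalent statements 2 and 3.

Suppose first that $K\le2$. There are no twins, since for $K=2$ twins would give $|\partial\{1,2\}|=1$. By (C′), $N_k=\{j\}$ forces $q_j=\{k\}$, so the non-private columns avoid $P$. Theorem 3(b) therefore applies. By §5.1, no attribute is loose for a.e. $p$, so statement 1 holds.

For $K\ge3$ we use one more lemma.

**Lemma 12.** Let $K\ge3$, and let $Q$ be complete with nonempty columns. For $\theta$ outside a semialgebraic set $\Omega_Q$ of dimension less than $d$, every competitor satisfies
$$\bar q_i\subseteq\bar q_j\ \Longrightarrow\ q_i\subseteq q_j\qquad(i,j\in[J]).$$

*Proof.* Suppose $\bar q_i\subseteq\bar q_j$ but there is $k\in q_i\setminus q_j$. Choose an item $i'\ne i$ requiring $k$, and an anchor $l\notin\{k,j\}$. The items $i,j,i',l$ are distinct.

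Apply (2) with $S=\{j\}$, taking for $\varphi$ the indicators of $(\xi_{i'},\xi_l)=(1,1)$, $(0,1)$ and $(0,0)$. We get three linear equations in disjoint sets of coordinates of $p$. They contain $p_\emptyset$, $p_{\{k\}}$ and $p_{[K]}$ respectively, with coefficients
$$(1-v_i)(1-u_j),\qquad -v_i(1-u_j),\qquad v_iu_j .$$
If exactly $n\in\{0,1,2\}$ of the numbers $u_j$ and $1-v_i$ are nonzero, then by (3) exactly $n+1$ of these coefficients are nonzero. So the system has rank at least $n+1$ on a set of pairs $(u_j,v_i)$ of dimension $n$. Apply Lemma 7 to each of the finitely many cases. ∎

For degenerate $\bar Q$, set $\Omega_{\bar Q}=\Theta$. For every other $\bar Q$, Lemma 6 shows that Lemma 12 applies, and we take $\Omega_{\bar Q}$ from there. By Lemmas 6 and 12, the finite union
$$\Sigma=\bigcup_{\bar Q}\Phi_{\bar Q}(\Omega_{\bar Q})$$
has dimension less than $d$.

Let $\Theta_0$ be the set of parameters identifiable given $Q$. It is semialgebraic and has full measure, and $\Phi_Q$ is injective on it. So $\Theta_0\cap\Phi_Q^{-1}(\Sigma)$ has dimension less than $d$ and is null.

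Take $\theta\in\Theta_0$ with $\Phi_Q(\theta)\notin\Sigma$, and any competitor $(\bar Q,\bar\theta)$. Then $\bar Q$ is nondegenerate, $\bar\theta\notin\Omega_{\bar Q}$ and $\theta\notin\Omega_Q$. Applying Lemma 12 in both directions gives
$$q_i\subseteq q_j\iff\bar q_i\subseteq\bar q_j .$$

This preorder on the items determines a complete matrix without zero rows, up to column permutation. Indeed, its minimal equivalence classes are the $K$ sets $\{i:q_i=\{k\}\}$, and $k\in q_j$ exactly when the $k$th class lies below $j$. So $\bar Q=Q$ after permuting attributes, and then $\bar\theta=\theta$ because $\theta\in\Theta_0$. This proves Theorem 1. ∎

## 7. Proof of Corollary 4

**Test length.** Conditions (A) and (C′) cannot both hold when $J\le K+1$. For $J=K+2$, add to $I_K$ the rows
$$q_a=\{1,\dots,\lceil K/2\rceil\},\qquad q_b=\{\lfloor K/2\rfloor+1,\dots,K\}.$$
Condition (C′) holds. For $K\le3$ there are no twins, so (B′) holds too.

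Let $K\ge4$ and $m=\lfloor K/2\rfloor\ge2$. The $m+1$ items with $N_i=\{a\}$ all have the same set $\partial i$, of size $2^m>m+1$. The same is true of the $m+1$ items with $N_i=\{b\}$, and $\partial a\cap\partial b=\emptyset$. For odd $K$ there is one further anchor. It contributes the pattern $(\emptyset,\{a,b\})$, which lies in neither $\partial a$ nor $\partial b$. A set $Z$ containing twins meets at least one of the two groups, so $|\partial Z|>|Z|$. Thus (B′) holds.

**Decidability.** Conditions (A) and (C′) are checked directly. By Theorems 1 and 2, condition (H) is necessary for both criteria.

Join each item $i$ to the patterns in $\partial i$. By Hall's marriage theorem [10], (H) holds exactly when this bipartite graph has a matching covering all items. Twins have the same neighbours. So, given (H), condition (B′) holds exactly when such a matching still exists after duplicating any one anchor that has a twin.

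These graphs have at most $J+1$ item vertices, so an item with at least $J+1$ neighbours can always be matched last. It therefore suffices to list $\min(|\partial i|,J+1)$ neighbours of each item. The sets $E$ with $N_i\not\subseteq N(E)$ are closed under taking subsets, so breadth-first search from $\emptyset$ lists that many in polynomial time. At most $K+1$ matching problems of polynomial size then decide both criteria. ∎
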